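\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Localization of holomorphic curves and simply connected Lagrangians in Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords: Lagrangian submanifolds, holomorphic disks, symplectic field theory, displaceability.}
\footnotetext{AMS Classification: 53D12, 53D40.}}

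{\bf Abstract:}

We determine the Lagrangian submanifolds of Calabi-Yau manifolds for which Welschinger's localization theorem holds. Leaving aside exotic four-spheres, they are exactly the homotopy spheres. We also extend this theorem from nodes to all isolated compound Du Val singularities. We then embed many other manifolds, including all the oriented ones which are not simply connected, as Lagrangians whose holomorphic curves cannot be removed. We finally prove that displaceable simply connected Lagrangians exist in closed Calabi-Yau manifolds of dimension $2n$ if and only if $n\geq 5$. This answers a question of Sun.

\section*{Introduction}

The subject of this paper is the family of pseudo-holomorphic curves attached to a closed Lagrangian submanifold $L$ of a symplectic manifold $(X,\omega)$ of dimension $2n$ with $c_1(X)=0$. Disks of Maslov index zero have expected dimension $n-3$. For $n\geq 3$ they may thus survive a generic perturbation of the almost complex structure and obstruct Floer theory. Welschinger \cite{Wel} discovered that they can nevertheless be removed when $L$ is the standard sphere. He stretches the neck around $L$ until the almost complex structure acquires a node, and proves that curves through this node only occur in codimension two. From this localization theorem he deduces that the integral Floer cohomology of $L$ is well defined and that no Hamiltonian isotopy displaces $L$. Tehrani \cite{Teh} gave another approach by symplectic cutting, which Sun \cite{Sun} applied to Lagrangians lying close to the sphere.

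Virtual techniques carry the algebraic consequences further. Fukaya, Oh, Ohta and Ono \cite{FOOO} prove that a relatively spin $L$ with vanishing Maslov class and $H^2(L;\Q)=0$ is not displaceable. Li \cite{Li} excludes spin Lagrangians of $\C^n$ with vanishing Maslov class and $\pi_2=0$, and Rabah \cite{Rab} constructs Lagrangian Floer theory over the integers in general. These methods do not remove any curve, and they leave two questions open. For which $L$ does the localization theorem hold? And, as Sun asks in \cite[\S 1.2]{Sun}, is every simply connected Lagrangian of a Calabi-Yau manifold non-displaceable?

We first prove the localization theorem for every homotopy sphere of dimension $n\neq 4$ (Theorem \ref{theosphere}). We also prove it, up to any given area, for every closed exact Lagrangian in the Milnor fiber of an isolated compound Du Val singularity (Theorem \ref{theocdv}). Conversely, the theorem fails for the unit cotangent bundles of every $L$ which is not a homotopy sphere, in every Calabi-Yau manifold where $\omega$ does not vanish on $\pi_2$ (Theorem \ref{theoconverse}). This failure is often not a defect of neck stretching, for we construct embeddings whose curves persist for all almost complex structures which are standard at infinity (Theorem \ref{theopersist}). In dimension three, and for spin manifolds of dimensions five, six and seven, the spheres are the only manifolds with no such embedding. We then answer Sun's question in the negative. For every $n\geq 5$, the product of a suitable symplectic $K3$ surface with $\C^{n-2}$ contains a closed simply connected Lagrangian (Theorem \ref{theodisplace}), and the bound on $n$ is sharp.

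The index count of the first part is Welschinger's, and the input on singularities is McLean's \cite{McL}. The last part follows the strategy of Ekholm, Eliashberg, Murphy and Smith \cite{EEMS}, who embedded $S^1\times S^2$ in $\C^3$ with vanishing Maslov class by capping a loose cone. The new point there is a singular filling whose fundamental group can be killed by the cap.

Three cases escape our methods. We do not treat exotic four-spheres. We do not construct persistent curves for all the remaining simply connected manifolds, for instance for $\C P^2$. Finally, as in \cite{Wel}, the smooth almost complex structures we obtain depend on a bound on the area.

The first part of the paper contains the localization theorem and its converse, the second one the construction of persistent curves and the third one the displaceable Lagrangians.

\tableofcontents

\section{Localization}

In the first two parts, $(X,\omega)$ is connected, of dimension $2n\geq 6$, and either closed or convex at infinity. By the latter we mean that it comes with a compatible almost complex structure $J_0$ and a proper function $f:X\to\R_+$ which is plurisubharmonic outside a compact set, compare \cite{MS}. We write $\J_\omega$ for the space of smooth compatible almost complex structures equal to $J_0$ outside a compact set. When we deform such a structure, we keep it equal to $J_0$ on $\{f\geq R\}$ for some large $R$. The maximum principle then confines all our curves to $\{f\leq R\}$.

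\begin{defi}
A membrane of a closed Lagrangian $L$ is a non-constant $J$-holomorphic map from a compact connected Riemann surface, whose image meets $L$ and whose possibly empty boundary is sent to $L$. We say that $L$ localizes in $X$ if for every $E>0$ there is $J\in\J_\omega$ for which $L$ has no membrane with area and first Betti number both at most $E$.
\end{defi}

\begin{defi}
A Calabi-Yau pair $(X,L)$ consists of $(X,\omega)$, a closed connected oriented Lagrangian $L\subset X$ and a trivialization of the canonical bundle of $X$ which restricts to a positive volume form on $L$.
\end{defi}

Such a trivialization exists whenever $c_1(X)=0$ and $L$ is simply connected.

\subsection{Punctured curves}

Let $W\subset X$ be a Liouville domain of dimension $2n$ with Liouville form $\lambda$. Set $S=\partial W$ and $\theta=\lambda|_S$, and fix a trivialization of the canonical bundle over $W$. We get relative classes $c_1^W$ and $\omega^W=[\omega,\lambda]$ in $H^2(X,W;\R)$. We shall use the hypothesis
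\begin{equation}\label{hyp}
c_1^W=-a\,\omega^W\quad\text{for some } a\geq 0.
\end{equation}
When $H^1(W;\R)=0$, it just means that $c_1(X)=-a[\omega]$. The trivialization also gives every closed Reeb orbit $\gamma$ of $\theta$ a Conley-Zehnder index $\mu(\gamma)$. Following \cite{McL}, we set $\mu^-(\gamma)=\mu(\gamma)-\frac12\dim\ker(\Psi_\gamma-{\rm id})$, where $\Psi_\gamma$ is the linearized return map on $\ker\theta$.

Assume that $\theta$ is non-degenerate, and replace $W$ by the end $]-\infty,0]\times S$. Let $\J^\infty(S)$ be the space of compatible almost complex structures on the resulting manifold which are cylindrical on this end and near $S$. They are the outer parts of the $S$-singular structures of \cite[\S 2.1]{Wel}. A \emph{punctured curve} is a connected finite energy $J$-holomorphic curve $u$, $J\in\J^\infty(S)$, of some genus $g$ and with $v\geq 1$ punctures asymptotic to closed orbits $\gamma_1,\dots,\gamma_v$.

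Such a curve defines a class $[u]\in H_2(X,W)$, and we call $\omega^W[u]$ its area. This is the integral of $\omega$ outside $W$, plus the integral of $d\theta$ on the end, plus the periods of the $\gamma_i$. It is thus positive and bounds these periods. The index of $u$ is
\begin{equation}\label{index}
\ind(u)=(n-3)(2-2g-v)+2c_1^W[u]-\sum_{i=1}^v\mu(\gamma_i).
\end{equation}
By the maximum principle, $u$ leaves the region where $J$ is cylindrical. Hence simple punctured curves have index at least $0$ for generic $J$, and at least $-1$ along a generic path, see \cite{WenSFT}.

\begin{prop}\label{propindex}
Let $E\in\,]0,+\infty]$. Assume that $\theta$ is non-degenerate and that its closed orbits of period at most $E$ have index at least $n-1$. Then every punctured curve of area at most $E$ satisfies
$$\ind(u)\leq 2c_1^W[u]-2-2g(n-3)-(v-1)(2n-4).$$
Under hypothesis (\ref{hyp}), there is no such curve for generic $J\in\J^\infty(S)$, nor along a generic path.
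\end{prop}

{\bf Proof:}

The inequality is (\ref{index}) combined with $\mu(\gamma_i)\geq n-1$. A punctured curve covers a simple one of no greater area, and under (\ref{hyp}) the latter has index at most $-2$. $\square$

\begin{prop}\label{proplocal}
Assume (\ref{hyp}) and that $\mu^-(\gamma)\geq n-1$ for every closed orbit of $\theta$, which may be degenerate. Then every closed exact Lagrangian $L$ in the interior of $W$ localizes in $X$.
\end{prop}

{\bf Proof:}

Fix $E$. After moving $S$ slightly, we may assume that $\theta$ is non-degenerate. Since $\mu^-$ is lower semicontinuous \cite[\S 4]{McL}, its orbits of period at most $E$ still have index at least $n-1$. Choose $J\in\J^\infty(S)$ with no punctured curve of area at most $E$, and let $J_k\in\J_\omega$ converge to it by stretching the neck along $S$.

Suppose that every $J_k$ has a membrane $u_k$ with area and first Betti number at most $E$. As $L$ is exact, this area equals $\omega^W[u_k]$. By the compactness theorem \cite[Theorem 10.3 and \S 11.3]{BEHWZ}, a subsequence converges to a connected building which meets $L$. For large $k$, the classes of its outer components add up to $[u_k]\in H_2(X,W)$. Since $\omega^W[u_k]>0$, the outer level is not empty. Since the building is connected and meets $L$, some outer component has a puncture. It is a punctured curve of area at most $E$, a contradiction. $\square$

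\subsection{Homotopy spheres}

A metric is called bumpy if all its closed geodesics are non-degenerate. Let $L$ be an oriented Lagrangian with a bumpy metric, scaled so that its unit codisk bundle $W$ embeds as a Weinstein neighborhood. Then $\theta$ is non-degenerate on $S=S^*L$. In the trivialization given by the orientation, $\mu(\gamma)$ is the Morse index of the underlying closed geodesic \cite[Lemma 2.1]{CM}.

Recall that a twisted sphere is obtained by gluing two balls by a diffeomorphism $\phi$ of $S^{n-1}$. By the theorems of Smale, Kervaire-Milnor and Perelman, every homotopy sphere of dimension $n\neq 4$ is a twisted sphere.

\begin{lemma}\label{lemmametric}
Every twisted sphere of dimension $n$ has a bumpy metric all of whose closed geodesics have Morse index at least $n-1$.
\end{lemma}

{\bf Proof:}

Write the complement of the centers of the two balls as $]0,\pi[\,\times S^{n-1}$, where polar coordinates near $t=0$ are twisted by $\phi$. Let $(g_s)_{s\in[0,1]}$ be a path of metrics on $S^{n-1}$ from the pull-back by $\phi$ of the round metric to the round metric. Choose $C>0$ such that $-Cg_s\leq\partial_sg_s\leq Cg_s$. Since $\int_0^{\pi/8}\cot t\,dt=+\infty$, there is a smooth function $s(t)$ which vanishes near $0$, equals $1$ for $t\geq\pi/8$ and satisfies $0\leq s'\leq\cot(t)/C$ on $]0,\pi/2[$.

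The metric $g=dt^2+\sin^2(t)\,g_{s(t)}$ is smooth on our sphere, and round on $\{t\geq\pi/8\}$. For $t<\pi/2$, the Hessian of $t$ along its level sets is
$$\sin t\cos t\;g_s+\tfrac12\sin^2t\;s'\,\partial_sg_s\;\geq\;\tfrac12\sin t\cos t\;g_s>0.$$
Hence $t^2$ is strictly convex on $\{t\leq\pi/4\}$, and every closed geodesic meets $\{t\geq\pi/4\}$. A geodesic through a point of the latter set follows a great circle in the round region for a length at least $7\pi/4$. It therefore contains an embedded segment of length $3\pi/2$, whose index with fixed ends is $n-1$.

Strict convexity is an open condition. By compactness of the set of unit vectors over $\{t\geq\pi/4\}$, so is the existence of these embedded segments of index at least $n-1$. Both therefore hold for some bumpy metric close to $g$, since bumpy metrics are dense \cite{Ano}. An embedded segment of a closed geodesic is shorter than its period, so that the vector fields along it which vanish at its ends extend by zero. The Morse index is thus at least $n-1$. $\square$

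\begin{theo}\label{theosphere}
Assume that $c_1(X)=-a[\omega]$ with $a\geq0$. Let $L\subset X$ be a Lagrangian homotopy sphere, diffeomorphic to $S^4$ if $n=4$. For a suitable bumpy metric on $L$, there is no punctured curve for generic $J\in\J^\infty(S^*L)$, nor along a generic path. Moreover, $L$ localizes in $X$.
\end{theo}

{\bf Proof:}

Apply Propositions \ref{propindex} and \ref{proplocal} to the metric of Lemma \ref{lemmametric}. $\square$

\begin{rem}
In particular $L$ bounds no split disk for generic $J$, so that it defines an elementary Lagrangian conductor in the sense of \cite[\S 2.3]{Wel}. Theorem 4.1 of \cite{Wel} allows in addition a holomorphic divisor $H$ disjoint from $L$, with $c_1^W+a\omega^W+bH^*=0$ and $b\geq 0$. This case is covered as well, since positivity of intersections again gives $c_1^W[u]\leq0$.
\end{rem}

\subsection{Compound Du Val singularities}

A hypersurface singularity of $\C^{n+1}$ is compound Du Val if its section by a general three-dimensional linear subspace is a surface singularity of type $A$, $D$ or $E$. The node, whose Milnor fiber is $T^*S^n$, is the first example. So is every isolated singularity $xy=p(z_1,\dots,z_{n-1})$.

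\begin{theo}\label{theocdv}
Assume that $c_1(X)=-a[\omega]$ with $a\geq0$, and that $X$ contains the Milnor fiber $W$ of an isolated compound Du Val singularity. Then every closed exact Lagrangian in the interior of $W$ localizes in $X$. For every other isolated hypersurface singularity, no contact form on the link satisfies the index hypothesis of Proposition \ref{proplocal}.
\end{theo}

{\bf Proof:}

The Milnor fiber and the link are simply connected. Let $d$ be the minimal discrepancy of the singularity. McLean \cite[Theorem 1.1]{McL} proves that the supremum, over all contact forms on the link, of $\inf_\gamma(\mu^-(\gamma)+n-3)$ equals $2d$ if $d\geq0$ and is negative otherwise. Now $d=n-2$ for isolated compound Du Val singularities, and $d\leq n-3$ for the other isolated hypersurface singularities, see \cite{Mar} for $n=3$ and \cite{IR} in general. This gives the last assertion.

In the compound Du Val case the supremum is attained, because $\mu^-$ takes discrete values. Some contact form $k\theta$ thus satisfies $\mu^-\geq n-1$, and after scaling we may assume $k<1$. Its graph bounds a Liouville domain $W'\subset W$. The backward Liouville flow brings $L$ into $W'$ through exact Lagrangians, hence by a Hamiltonian isotopy. Proposition \ref{proplocal} applies to $W'$. $\square$

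\subsection{The converse}

\begin{theo}\label{theoconverse}
Let $(X,L)$ be a Calabi-Yau pair such that $\omega$ does not vanish on $\pi_2(X)$ and $L$ is not a homotopy sphere. For every bumpy metric on $L$, there is a non-empty open set of $J\in\J^\infty(S^*L)$ which have a punctured curve of genus zero.
\end{theo}

{\bf Proof:}

We first choose the asymptotic orbits. Note that $\pi_1(S)=\pi_1(L)$, since $n\geq3$. If $L$ is not simply connected, a shortest non-contractible closed geodesic is primitive and of index zero. Its two orientations give two distinct simple Reeb orbits, which bound a map of an annulus $\Sigma$ to $S$.

If $L$ is simply connected, let $k$ be the least integer with $\pi_k(L)\neq0$. By Poincar\'e duality, $2\leq k\leq n/2$. The free loop space $\mathcal{L}$ satisfies $\pi_{k-1}(\mathcal{L},L)\cong\pi_k(L)\neq0$. By Morse theory, some closed geodesic has index at most $k-1\leq n-3$. We may take it primitive, since iteration does not decrease the index. Its Reeb orbit bounds a map of a disk $\Sigma$ to $S$. In both cases, (\ref{index}) is non-negative for a curve with domain $\Sigma$ and these asymptotics.

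We next build such a curve. Push $\Sigma$ out of $W$, so that near its boundary it consists of trivial cylinders in an outer collar of $S$. By general position, $\pi_2(X\setminus W)$ surjects onto $\pi_2(X)$. Taking a connected sum with a sphere, we make the area of $\Sigma$ as large as we wish. Choose an area form on $\Sigma$ with this total area, equal to $\omega$ near the boundary. The symplectic monomorphism $T\Sigma\to TX$ given near the boundary extends over $\Sigma$, because $S^{2n-1}$ is simply connected.

The relative $h$-principle for isosymplectic immersions \cite[\S 3.4.2]{Gro} then turns $\Sigma$ into a symplectic immersion, unchanged near the boundary. As $2n\geq6$, a small perturbation is an embedding. Choose $J\in\J^\infty(S)$ preserving its tangent planes. Adding half cylinders, we get an embedded punctured curve $u$ of non-negative index.

It remains to make $u$ regular, which means that its normal Cauchy-Riemann operator $D$, of index $\ind(u)$, is onto. Changing $J$ to first order along a small open subset $U$ of $\Sigma$ adds to $D$ an arbitrary term $B$ of order zero supported in $U$, see \cite[Lemma 6.1]{WenSR}. If the cokernel of $D$ contains some $\eta\neq0$, then its kernel contains some $\xi\neq0$. By unique continuation, we can choose $B$ with $\langle B\xi,\eta\rangle\neq0$. Then $D+tB$ has a smaller cokernel for small $t\neq0$. After finitely many steps $u$ is regular, and it persists for all nearby $J$. $\square$

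\begin{cor}
Let $(X,L)$ be a Calabi-Yau pair such that $\omega$ does not vanish on $\pi_2(X)$ and $L$ is not an exotic four-sphere. The following are equivalent.

1) $L$ is a homotopy sphere.

2) For some bumpy metric, generic paths in $\J^\infty(S^*L)$ have no punctured curve.

3) For some bumpy metric, a dense set of $J\in\J^\infty(S^*L)$ has no punctured curve of genus zero. $\square$
\end{cor}

\section{Persistent curves}

Theorem \ref{theoconverse} concerns generic stretched structures, and leaves room for another way of removing the curves. We now show that often there is none.

\begin{theo}\label{theopersist}
Let $L$ be a closed connected oriented manifold of dimension $n\geq3$ satisfying one of the following conditions.

1) $L$ is not simply connected.

2) $L$ contains an embedded sphere $S^k$, $2\leq k\leq n-2$, which has trivial normal bundle and is non-zero in $H_k(L;\Z)$.

Then there is a Calabi-Yau pair $(X,L)$, where $X$ is a Stein manifold with a K\"ahler form, such that $L$ has a membrane of area one for every $J\in\J_\omega$. This membrane is a disk in the first case, and a disk or a sphere in the second.
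\end{theo}

\subsection{Attaching a family of disks}

The local model below is a variant of the solid torus of Harvey and Lawson \cite{HL}, which bounds a single rigid disk.

\begin{prop}\label{propstein}
Let $M$ be a closed connected oriented manifold of dimension $n-3$, and let $\iota:S^1\times M\times\C\to L$ be an embedding. After a small isotopy of $\iota$, there exist a Stein manifold $(X,J_0)$ containing $L$, a K\"ahler form $\omega$, a closed complex hypersurface $H\subset X\setminus L$ and a smooth map $\pi:H\to M$ with the following properties.

1) $(X,L)$ is a Calabi-Yau pair and $L$ is relatively spin.

2) The area of every compact surface with boundary on $L$ is its intersection number with $H$.

3) The $J_0$-holomorphic disks $u$ with boundary on $L$, of area one and with $u(0)\in H$, are regular and transversal to $H$. They are parametrized by $(z_0,m)\in S^1\times M$, in such a way that $\pi(u(0))=m$ and $u(z)=\iota(z_0z,m,0)$ for $|z|=1$.
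\end{prop}

{\bf Proof:}

We may assume that $L$, $M$ and $\iota$ are real analytic. Let $L_\C$ and $M_\C$ be thin complexifications, and let $\rho_L$ and $\rho_M$ be the squared distances to $L$ and $M$. Call a function \emph{adapted} to a totally real submanifold if it vanishes there to second order with positive definite normal Hessian. Such a function is strictly plurisubharmonic near the submanifold, and adapted functions can be glued by partitions of unity.

Use coordinates $(z,\zeta,w,m)$ on $\C^3\times M_\C$. The submanifold $L_1=\{|z|=1,\ zw=\bar\zeta,\ m\in M\}$ is totally real, and $(z,m,\zeta)$ identifies it with $S^1\times M\times\C$. Hence $\iota$ extends to a biholomorphism from a neighborhood of $L_1\cap\{|\zeta|\leq2\}$ onto an open subset of $L_\C$. We use it as a chart. Let $\chi$ be a smooth convex function, zero on $]-\infty,1]$ and positive elsewhere. Set
\begin{eqnarray*}
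\rho_1&=&|zw-\bar\zeta|^2+\tfrac12(1-|z|^2)^2|w|^2+\chi(|z|^2)+\rho_M\\
&=&|\zeta|^2+\tfrac12|w|^2+\tfrac12|z^2w|^2-2\,{\rm Re}(z\zeta w)+\chi(|z|^2)+\rho_M.
\end{eqnarray*}
The second line shows that $\rho_1$ is plurisubharmonic, and that $\rho_1+|z|^2$ is strictly so. The first line shows that $\rho_1$ is adapted to $L_1\cap\{\zeta\neq0\}$, and that its zero set is $L_1\cup\Delta$, where
$$\Delta=\{|z|\leq1,\ \zeta=w=0,\ m\in M\}.$$
Its small sublevel sets in $\{|\zeta|\leq1\}$ are compact.

Let $\kappa$ be a cut-off function on $L_\C$, equal to $1$ on $\{|\zeta|\leq1\}$ and supported in $\{|\zeta|<2\}$. Set
$$\rho_2=\kappa\rho_1+(1-\kappa)\rho_L,\qquad\Phi=\rho_2+\kappa\,(|z|^2-1-\log|z|^2).$$
Both functions are adapted to $L\setminus\{\zeta=0\}$. For small $\epsilon$, consider
$$X_1=\{|\zeta|<1,\ \rho_1<\epsilon\}\subset\C^3\times M_\C,\qquad X_2=\{\rho_2<\epsilon\}\setminus\{|\zeta|\leq\tfrac12\}\subset L_\C.$$
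Their parts where $\frac12<|\zeta|<1$ lie close to $L_1$, so that the chart identifies them. Let $X$ be the glued manifold. The functions $\rho_1$ and $\rho_2$ glue to a proper plurisubharmonic function $\rho:X\to[0,\epsilon[$ with zero set $L\cup\Delta$. Then $f=1/(\epsilon-\rho)$ is a plurisubharmonic exhaustion. For small $\epsilon'>0$, the exhaustion $f+\rho+\epsilon'\kappa|z|^2$ is strictly plurisubharmonic, so that $X$ is Stein.

Normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The forms $dd^c(\rho_1+|z|^2)$ on $X_1$ and $dd^c\Phi$ on $X_2$ glue to a K\"ahler form $\omega$. Let $H=\{z=0\}\cap X_1$, and let $\pi$ be the coordinate $m$ followed by a retraction $M_\C\to M$. The function $\Phi$ extends to $X\setminus H$, its differential vanishes along $L$, and $dd^c\Phi=\omega-[H]$ as currents. Hence $L$ is Lagrangian, and property 2 follows from Stokes' formula.

Let $\Omega_M$ and $\Omega_L$ be the complexifications of analytic volume forms. The form
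$$dz\wedge d\zeta\wedge dw\wedge\Omega_M=\frac{dz}{z}\wedge d\zeta\wedge d(zw)\wedge\Omega_M$$
restricts to a real volume form on $L_1$. Up to sign, it can thus be glued to $\Omega_L$ by means of $\kappa$, which makes $(X,L)$ a Calabi-Yau pair. Likewise, the pull-backs of $TM\oplus\R^3$ to $X_1$ and of $TL$ to $X_2$ glue to a bundle extending $TL$. So $L$ is relatively spin.

Let finally $u$ be a non-constant $J_0$-holomorphic disk with boundary on $L$. By the maximum principle, $\rho\circ u=0$. Since $\rho$ is strictly plurisubharmonic along $L\setminus\Delta$, the image of $u$ lies in $\Delta$. Hence $m\circ u$ is constant, and $z\circ u$ is a Blaschke product whose degree is the area. This gives the parametrization of property 3.

The kernel of the linearized operator at $z\mapsto(z,0,0,m)$ consists of holomorphic $(\dot z,\dot\zeta,\dot w,\dot m)$ such that $\dot z\in iz\R$, $z\dot w=\overline{\dot\zeta}$ and $\dot m\in T_mM$ on the unit circle. Comparing Fourier modes gives $\dot\zeta=\dot w=0$. The kernel thus has dimension $3+(n-3)=n$, which is the index. So the operator is onto. $\square$

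\subsection{Counting the disks}

{\bf Proof of Theorem \ref{theopersist}:}

Set $k=1$ in the first case. Let $Q$ be the sphere $S^{n-k-2}$ if $k<n-2$, and a point if $k=n-2$. Then $Q\times\R$ embeds in $\R^{n-k-1}$. In the first case, a neighborhood $S^1\times\R^{n-1}$ of a non-contractible loop $c$ provides an embedding $\iota$ with $M=Q$.

In the second case, identify $S^k\times\R$ with $\R^{k+1}\setminus\{0\}$. The boundary of a solid torus $S^1\times D^k$ containing the origin is a hypersurface $S^1\times S^{k-1}$ homologous to $\pm S^k$. Multiplying a collar of it by $Q\times\R$, we get an embedding $\iota$ with $M=S^{k-1}\times Q$. In both cases, let $X$ be given by Proposition \ref{propstein}.

For $J\in\J_\omega$, let $\M(J)$ be the space of $J$-holomorphic maps $u$ from the unit disk, with boundary on $L$, of area one and with $u(0)\in H$. All areas are integers, so that disks and spheres of area one are simple, see \cite{Laz} for disks. For generic $J$, the space $\M(J)$ is thus a manifold of dimension $n-2$. It is oriented, compatibly with deformations of $J$, by the relative spin structure \cite[Theorem 8.1.1]{FOOO}.

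View $0$ and $1$ as marked points. A Gromov limit has exactly one non-constant component. Since $H\cap L=\emptyset$, stability leaves a single way of escaping from $\M(J)$. The limit is then a constant disk attached to a sphere of area one which meets $L$ and $H$. These configurations have dimension $(2n-2)-n-2=n-4$ for generic $J$, and $n-3$ along a generic path.

In the first case, keep only the disks whose boundary is freely homotopic to $c$. They cannot degenerate in this way, and rotations act freely on them. The quotient is a closed manifold of dimension $n-3$, which $u\mapsto\pi(u(0))$ maps to $M$. Its degree modulo two is the same for all regular $J$, and equals one for $J_0$. A structure without such disks would be regular and give degree zero.

In the second case, $u\mapsto(u(1),\pi(u(0)))$ is a pseudocycle of dimension $n-2$ in $L\times M$. Its integral homology class \cite{Zin} is the same for all regular $J$. It would vanish if some $J$ had no disk or sphere of area one among the membranes of $L$. For $J_0$, it is up to sign the class of the map
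$$(z,m)\in S^1\times M\mapsto(\iota(z,m,0),m)\in L\times M.$$
Project it to $L\times Q$ and intersect with $L\times\{pt\}$. We get $\pm[S^k]\neq0$ in $H_k(L;\Z)$, so that the class is not zero. $\square$

\begin{cor}
Let $L$ be a closed connected manifold which is either oriented of dimension three, or spin of dimension five, six or seven, or stably parallelizable of odd dimension $n\geq3$. Then $L$ localizes in every Calabi-Yau pair $(X,L)$ if and only if it is a homotopy sphere.
\end{cor}

{\bf Proof:}

By Theorems \ref{theosphere} and \ref{theopersist}, it suffices to check condition 2 when $L$ is simply connected and not a homotopy sphere. Its first non-trivial homotopy group $\pi_k(L)=H_k(L;\Z)$ has $2\leq k\leq n/2$. By Whitney's theorem, its elements are represented by embedded spheres. Their normal bundles are trivial if $k=2$ and $L$ is spin, if $k=3$, or if $L$ is stably parallelizable and $2k<n$. This covers all our cases. $\square$

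\section{Displaceable simply connected Lagrangians}

For $L=S^2\times S^{n-2}$ and $k=n-2$, the boundaries of the disks of the previous part sweep out a non-zero class of codimension two. This is the kind of obstruction excluded by the hypothesis $H^2(L;\Q)=0$ of \cite{FOOO}. We now use it to make a Lagrangian flexible.

\begin{theo}\label{theodisplace}
Let $(Y,\omega_Y)$ be a closed symplectic four-manifold containing a Lagrangian sphere. Let $n\geq5$ and let $B\subset\C^{n-2}$ be a ball of any radius. There are symplectic forms $\omega'_Y$ arbitrarily close to $\omega_Y$ such that $(Y,\omega'_Y)\times B$ contains a closed simply connected Lagrangian submanifold.
\end{theo}

\begin{cor}
There is a closed symplectic manifold of dimension $2n$ with vanishing first Chern class which contains a displaceable closed simply connected Lagrangian if and only if $n\geq5$.
\end{cor}

{\bf Proof:}

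For $n\geq5$, let $Y$ be a quartic surface and embed $B$ as a displaceable ball in $T^{2n-4}$. For $n=2$ or $4$, a closed simply connected manifold has positive Euler characteristic, hence non-zero self-intersection as a Lagrangian. For $n=3$ it is a sphere, which is not displaceable by \cite{Wel} or \cite{FOOO}. $\square$

\subsection{A singular filling of a loose Legendrian}

For $\delta\geq0$, consider the special Lagrangians of Harvey and Lawson \cite{HL},
$$K_\delta=\{|z_0|^2-\delta=|z_1|^2=|z_2|^2,\ z_0z_1z_2\in\R_+\}\subset\C^3.$$
The set $K_0$ is the cone over a Legendrian torus $T\subset S^5$. For $\delta>0$, $K_\delta$ is an open solid torus with vanishing Maslov class. Its meridians are the orbits of the action $(z_0,e^{i\alpha}z_1,e^{-i\alpha}z_2)$, and we give the same name to these orbits in $T$. The standard Liouville form restricts on $K_\delta$ to $\pi\delta\beta$, where $\beta=d\arg(z_0)/2\pi$.

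Set $M=S^{n-3}$ and $\widehat W=\C^3\times T^*M$, with the sum of the standard Liouville forms. The complement of $M=\{0\}\times M$ in $\widehat W$ is the symplectization of a closed contact manifold.

\begin{lemma}\label{lemmaloose}
There is a closed subset $P_0\subset\widehat W$ which coincides with $K_0\times M$ near $M$, and with the cone over a connected loose Legendrian $\Lambda$ outside a compact set. Moreover, $P_0\setminus M$ is a Lagrangian submanifold, obtained from the cylinder over $T\times M$ by attaching one handle of index two along a meridian.
\end{lemma}

The front of $T$ computed below is known, see \cite{DRG}, and the handle is an instance of the ambient surgery of \cite{DR}. We need both in explicit form.

\medskip
{\bf Proof:}

On $S^5\setminus\{z_0=-1\}$, define $\tau=\im(z_0)/|1+z_0|^2$ and $u\in\C^2$ by
$$\frac{(u_1+iu_2,\ u_1-iu_2)}{\sqrt2}=\frac{(z_1,z_2)}{1+z_0}.$$
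Then $d\tau+\im(\bar u\cdot du)=\im(\sum\bar z_jdz_j)/|1+z_0|^2$. Writing $iu=q+ip$ and $z=(\tau+q\cdot p)/2$, we identify $S^5\setminus\{z_0=-1\}$ with $(J^1\R^2,\ker(dz-p\,dq))$. The above circle action becomes the rotation of $\R^2$.

Parametrize $T$ by $z_0=e^{2i\varphi}/\sqrt3$ and a unit vector $e\in\R^2$. We get $q=xe$ and $p=ye$, where $x+iy=i\sqrt2/(\sqrt3e^{i\varphi}+e^{3i\varphi})$. With $\sigma=\sin\varphi$, this reads
$$x=\sqrt2\,\frac{(3+\sqrt3)\sigma-4\sigma^3}{4+2\sqrt3-4\sqrt3\sigma^2},\qquad y=\sqrt2\cos\varphi\,\frac{1+\sqrt3-4\sigma^2}{4+2\sqrt3-4\sqrt3\sigma^2}.$$
The derivative $dx/d\sigma$ has the sign of $9+5\sqrt3-(18+6\sqrt3)\sigma^2+8\sqrt3\sigma^4$. This is positive, since its discriminant in $\sigma^2$ is $-48-72\sqrt3$. The symmetry $\varphi\mapsto\pi-\varphi$ preserves $x$ and changes the signs of $y$ and $z$.

The front of $T$ is therefore $\{z=\pm h(|q|),\ |q|\leq x_2\}$, where $x_2$ is the maximum of $x$ and $h'=y$. The function $h$ is smooth and odd near $0$, with $h'(0)>0$. It is positive on $]0,x_2[$, where it has a single critical point. The two sheets meet along a cusp edge over $|q|=x_2$. The points over $q=0$ form a meridian.

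We now push the two sheets through each other near $q=0$. For $x>0$ and $s\in\R$, let $r>0$ be the solution of $r^4+sr^2=x^2$, and set $g_s(x)=\frac23r^3+sr$. One computes
$$\partial_xg_s=x/r>0,\qquad\partial_sg_s=r/2.$$
If $s>0$, then $g_s$ extends to a smooth odd function with $g'_s(0)>0$. If $s<0$, then $g_s(0)=-|s|^{3/2}/3<0$. Fix $x_1>0$ smaller than the critical point of $h$. For $x_0<x_1$ small enough, there is a smooth family $(h_s)_{s\in[-1,2]}$ of functions with the following properties.

a) $h_2=h$, and $h_s=h$ on $[x_1,x_2]$.

b) $h_s'>0$ on $]0,x_1]$.

c) On $]0,x_0]$, the function $h_s$ equals $g_s$ if $s\leq1$, and is a convex combination of $g_s$ and $h$ if $s\geq1$.

Choose a smooth function $s:\R_+^*\times M\to[-1,2]$ such that $\partial_ts\leq0$ and $s=2$ for small $t$. We require that for large $t$ it is independent of $t$ and equals $-1$ on some open subset of $M$. We also require that $0$ is a regular value, and that the only critical point of $t$ on $\{s=0\}$ is a non-degenerate minimum.

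The symplectization of $J^1(\R^2\times M)$ is an open subset of $\widehat W\setminus M$. Identify it with $T^*(\R^2\times M\times\R_+^*)$, in such a way that the cylinder over the one-jet of a function $k$ is the graph of $d(tk)$. Let $V$ be the closure of the union of the graphs of
$$\pm\,d\big(t\,h_{s(t,m)}(|q|)\big),\qquad 0<|q|<x_2.$$
Over $|q|\geq x_1$, it is the cylinder over $T\times M$. Over $0<|q|\leq x_1$, the two graphs are disjoint by b). Near $q=0$ and where $s>0$, it is smoothly embedded by $q=xe$, $p=h_s'(x)e$, as is $T$.

Near $q=0$ and where $s<1$, it is the image of the smooth hypersurface
$$\{(t,m,p,r)\in\R_+^*\times M\times\R^2\times\R\ :\ |p|^2=r^2+s(t,m)\}.$$
The point $(t,m,p,r)$ is sent to the covector $t\,p\cdot dq+(\frac23r^3+sr)\,dt+\frac12tr\,ds$ over $(q,m,t)$, where $q=rp$. The image determines $(t,m,p)$, hence $r$ up to sign. If $p\neq0$, then $q$ determines this sign. If $p=0$, so does the coefficient $r(-\frac13r^2+\frac12t\,\partial_ts)$ of $dt$.

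The differential of this map could only vanish on $\partial_r$, which is tangent to the hypersurface only where $r=0$. There, $\partial_rq=p$. If moreover $p=0$, then $s=0$ and the derivative of the covector is $\frac12t\,ds\neq0$. Thus $V$ is an embedded Lagrangian. It is the cylinder over $T\times M$ for small $t$, and over some Legendrian $\Lambda$ for large $t$. We set $P_0=V\cup M$.

The function $t$ has a single critical point on $V$. It lies at $p=r=0$, over the minimum of $t$ on $\{s=0\}$. It has index two, and its descending disk in the $p$-plane is attached along a meridian. In particular $\Lambda$ is connected.

Finally, use polar coordinates for $q$, and restrict $m$ to the open set where $s=-1$. There, $\Lambda$ is the product of the zero section of the cotangent bundle of a ball with the arc whose front is $z=\pm h_{-1}(x)$. This front consists of two branches which leave a cusp and cross once. Since the cotangent fibers are unbounded, this product contains a loose chart, see \cite{Mur} and \cite[\S 7.7]{CE}. $\square$

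\subsection{A simply connected cap}

We use the following theorem of Eliashberg and Murphy \cite[Theorem 2.3]{EMu}. Let $Z$ be a simply connected exact symplectic manifold of dimension $2n\geq8$ with a negative Liouville end. Consider an exact Lagrangian immersion in $Z$ of a connected oriented manifold, which outside a compact set is the cylinder over a connected loose Legendrian in this end. Assume that its double points are transversal and that their algebraic number $I$ vanishes, where $I\in\Z$ for even $n$ and $I\in\Z/2\Z$ for odd $n$. Then a compactly supported Hamiltonian regular homotopy takes it to an embedding.

Set $X_0=T^*S^2\times\C^{n-2}$, whose complex tangent bundle is trivial. Embed $M$ in a Darboux ball $B_0\subset X_0$ as a round sphere of $\R^{n-2}$. It is isotropic with trivial symplectic normal bundle, so that a Liouville neighborhood $W$ of $M$ in $\widehat W$ embeds in $B_0$. Since $H^1(M)=0$, its Liouville form extends to a primitive on $X_0$. Then $X_0\setminus M$ is simply connected and has the negative end $W\setminus M$. Using the Liouville flow, we can shrink $P_0$ so that it is conical outside any given neighborhood of $M$.

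Let $P$ be the compact manifold obtained from $P_0\cap W$ by replacing $K_0\times M$ with $K_\delta\times M$ near $M$. For small $\delta$, a cut-off embeds it in $W$ as a totally real submanifold with boundary $\Lambda$. Let $N=S^1\times M$ be the core of $K_\delta\times M$. The manifold $P$ is a neighborhood of $N$ with one handle of index two, and $P_0\cap W$ is obtained from it by collapsing $N$ onto $M$. The form $\beta$ generates $H^1(N;\R)$, and we write $\partial\beta$ for its coboundary. Let $\eta\in H^2(X_0,B_0;\R)$ take the value one on $S^2$.

\begin{lemma}\label{lemmacap}
There exist a closed simply connected manifold $L\supset P$ and a continuous map $F:L\to X_0$ with the following properties. Near $N$, it is the collapse onto $K_0\times M$. On $L\setminus N$, it is a Lagrangian embedding in $X_0\setminus M$. Finally, $F^*\eta=\partial\beta$ in $H^2(L,N;\R)$.
\end{lemma}

{\bf Proof:}

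Since $n\geq5$, the group $\pi_1(P)=\Z$ is generated by a loop $c\subset\partial P$ parallel to $S^1\times\{pt\}$, with $\beta(c)=1$. Attach to $P$ a handle of index two along $c$, and two trivial handles of index three. The result $P'$ is simply connected, has connected boundary and satisfies $\chi(P')=0$. Its double $L=\partial(P'\times[0,1])$ is simply connected, has $\chi(L)=0$ and comes with a retraction $\varrho:L\to P'$.

The totally real embedding of $P$ trivializes $TP\otimes\C$. This trivialization extends over $P'$, because the Maslov number of $c$ vanishes and $\pi_2(U(n))=0$. It then extends over $L$, because $TL\oplus\R=\varrho^*TP'\oplus\R$ and $U(n+1)/U(n)$ is $2n$-connected.

Extend the inclusion of $P$ to a map $F':P'\to X_0$ such that $\eta$ takes the value one on the core of the handle attached along $c$. The group $H_2(P',N)$ is generated by the two handles of index two. Both $F'^*\eta$ and $\partial\beta$ take the value one on this handle and zero on the other. Hence $(F'\circ\varrho)^*\eta=\partial\beta$ in $H^2(L,N;\R)$.

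The map $F'\circ\varrho$ and our trivialization form a formal Lagrangian immersion. By the relative Gromov-Lees theorem \cite{Gro}, its restriction to the closure of $L\setminus P$ is homotopic, relative to the boundary, to an exact Lagrangian immersion which extends the cone over $\Lambda$. By general position it avoids $M$. Adding the cone, we get an exact immersion $f_0$ in $X_0\setminus M$ which is cylindrical over $\Lambda$ in the negative end. We may assume its double points transversal.

Let us arrange that $I=0$. Replacing the tip of the cone by a small copy of $P$ gives a totally real immersion of $L$ with the same double points. Since $H_n(X_0)=0$, we get $2I=\pm\chi(L)=0$ when $n$ is even.

Suppose that $n$ is odd and $I=1$. The double of $S^2\times D^{n-2}\subset\R^n$ has a Lagrangian immersion with two double points, given by a front $z=\pm k$ where $k$ has two critical points. Place it in a small Darboux ball so that it meets $f_0$ transversally, necessarily in an even number of points. Resolve one of these by Lagrangian surgery \cite{Pol}. This changes the parity of $I$ and replaces $L$ by $L\#(S^2\times S^{n-2})$. Exactness, simple connectedness and the equality of our two cohomology classes are preserved.

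The theorem of Eliashberg and Murphy now makes $f_0$ an embedding, which is still the cone over $\Lambda$ near $M$. Replace the tip of this cone by a small copy of $P_0$. The resulting map $F$ is homotopic to the previous one as a map $(L,N)\to(X_0,B_0)$, hence the lemma. $\square$

\subsection{Smoothing the singularity}

{\bf Proof of Theorem \ref{theodisplace}:}

Set $L_0=F(L)$ and $L^\circ=L_0\setminus M$. After multiplying the symplectic form of $X_0$ by a small constant, which plays no role below, we may embed a large product neighborhood of $S^2\cup L_0$ in $Y\times B$. We do so by sending $S^2$ to the given Lagrangian sphere. This sphere has self-intersection $-2$, so that some closed form $\eta_Y$ on $Y$ has integral one on it. Write $\omega$ for the product symplectic form.

Extend the form $\beta$ from the end of $L^\circ$ to a one-form $\tilde\beta$ on $L^\circ$. Then $d\tilde\beta$ has compact support and represents $\partial\beta\in H^2(L,N;\R)=H^2(L_0,M;\R)$. Pull it back to a Weinstein neighborhood of $L^\circ$ and extend it by zero near $M$. We get a closed form on a neighborhood of $L_0$, which by Lemma \ref{lemmacap} is cohomologous to $\eta_Y$. Hence there is a one-form $\nu$ with compact support in $Y\times B$ such that $\eta_Y+d\nu$ equals this closed form near $L_0$.

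Fix a compact collar in the end of $L^\circ$ which separates $M$ from the support of $d\tilde\beta$. For small $\delta$, the Lagrangian $K_\delta\times M$ is over this collar the graph of a closed form $\pi\delta\beta+dk_\delta$, where $k_\delta$ tends to zero with $\delta$ in the $C^\infty$ topology. Cut off $k_\delta$ across the collar, and continue by the graph of $\pi\delta\tilde\beta$ over the rest of $L^\circ$.

We obtain a smooth submanifold $L_\delta$ diffeomorphic to $L$, which tends to $L_0$ with $\delta$. On it, $\omega$ restricts to $\pi\delta\,d\tilde\beta$ and $\eta_Y+d\nu$ restricts to $d\tilde\beta$. Thus $L_\delta$ is Lagrangian for the form
$$\omega-\pi\delta(\eta_Y+d\nu).$$
For small $\delta$, all the forms $\omega-\pi\delta(\eta_Y+t\,d\nu)$, $t\in[0,1]$, are symplectic. By Moser's argument, a compactly supported isotopy of $Y\times B$ takes $L_\delta$ to a Lagrangian for the product of $\omega'_Y=\omega_Y-\pi\delta\eta_Y$ with the standard form. $\square$

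\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Ano} D. V. Anosov. On generic properties of closed geodesics. {\em Math. USSR Izv.} 21, 1983.

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder. Compactness results in symplectic field theory. {\em Geom. Topol.} 7, 2003.

\bibitem{CE} K. Cieliebak and Y. Eliashberg. {\em From Stein to Weinstein and back}. Amer. Math. Soc., 2012.

\bibitem{CM} K. Cieliebak and K. Mohnke. Punctured holomorphic curves and Lagrangian embeddings. {\em Invent. Math.} 212, 2018.

\bibitem{DR} G. Dimitroglou Rizell. Legendrian ambient surgery and Legendrian contact homology. {\em J. Symplectic Geom.} 14, 2016.

\bibitem{DRG} G. Dimitroglou Rizell and R. Golovko. Legendrian submanifolds from Bohr-Sommerfeld covers of monotone tori in $\C P^2$. arXiv:1901.08415.

\bibitem{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith. Constructing exact Lagrangian immersions with few double points. {\em Geom. Funct. Anal.} 23, 2013.

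\bibitem{EMu} Y. Eliashberg and E. Murphy. Lagrangian caps. {\em Geom. Funct. Anal.} 23, 2013.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono. {\em Lagrangian intersection Floer theory: anomaly and obstruction}. Amer. Math. Soc. and International Press, 2009.

\bibitem{Gro} M. Gromov. {\em Partial differential relations}. Springer, 1986.

\bibitem{HL} R. Harvey and H. B. Lawson. Calibrated geometries. {\em Acta Math.} 148, 1982.

\bibitem{IR} S. Ishii and A. J. Reguera. Singularities with the highest Mather minimal log discrepancy. {\em Math. Z.} 275, 2013.

\bibitem{Laz} L. Lazzarini. Relative frames on $J$-holomorphic curves. {\em J. Fixed Point Theory Appl.} 9, 2011.

\bibitem{Li} S. Li. The topology of Lagrangian submanifolds via open-closed string topology. arXiv:2604.08481.

\bibitem{Mar} D. Markushevich. Minimal discrepancy for a terminal cDV singularity is 1. {\em J. Math. Sci. Univ. Tokyo} 3, 1996.

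\bibitem{MS} D. McDuff and D. Salamon. {\em $J$-holomorphic curves and symplectic topology}. Amer. Math. Soc., second edition, 2012.

\bibitem{McL} M. McLean. Reeb orbits and the minimal discrepancy of an isolated singularity. {\em Invent. Math.} 204, 2016.

\bibitem{Mur} E. Murphy. Loose Legendrian embeddings in high dimensional contact manifolds. arXiv:1201.2245.

\bibitem{Pol} L. Polterovich. The surgery of Lagrange submanifolds. {\em Geom. Funct. Anal.} 1, 1991.

\bibitem{Rab} M. Rabah. Fukaya algebra over $\Z$, arXiv:2411.14657, and A Lagrangian Floer theory over the integers and finite fields, arXiv:2611.16410.

\bibitem{Sun} Y. Sun. Displacement energy of Lagrangian 3-spheres. arXiv:1911.03516.

\bibitem{Teh} M. F. Tehrani. Open Gromov-Witten theory on symplectic manifolds and symplectic cutting. {\em Adv. Math.} 232, 2013.

\bibitem{Wel} J.-Y. Welschinger. Open strings, Lagrangian conductors and Floer functor. arXiv:0812.0276.

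\bibitem{WenSFT} C. Wendl. Lectures on symplectic field theory. arXiv:1612.01009.

\bibitem{WenSR} C. Wendl. Transversality and super-rigidity for multiply covered holomorphic curves. {\em Ann. of Math.} 198, 2023.

\bibitem{Zin} A. Zinger. Pseudocycles and integral homology. {\em Trans. Amer. Math. Soc.} 360, 2008.

\end{thebibliography}

\end{document}
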